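\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\title{Product sets in shifted multiplicative subgroups\\ and a power saving for Diophantine tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a proper multiplicative subgroup of a prime field, and suppose that a nonzero shift of a product set $AB$, with $|A|\le|B|$, lies in $G\cup\{0\}$. Kim, Yip, and Yoo proved that $|A||B|\le |G|+O(|A|)$. We prove that $|A||B|^2\ll |G|(\log|G|)^6$ as soon as $|A|$ exceeds a large multiple of $(\log |G|)^3$, and we allow a small proportion of the products to be exceptional. As our main application, we show that for each fixed $k\ge2$, a Diophantine tuple with property $D_k(n)$ has $O((\log n)^{1/2}(\log\log n)^3)$ elements. We also obtain a nontrivial bound for double character sums over arbitrary sets of size $p^{1/3+o(1)}$, and we prove S\'ark\"ozy's conjecture on multiplicative decompositions for all large proper subgroups of prime fields and all nonzero shifts.
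\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, let $G$ be a proper subgroup of $\F_p^*$, and let $\lambda\in\F_p^*$. One way to measure how much multiplicative structure survives in the shift $G-\lambda$ is to ask how large a product set it can contain. The first answer comes from Vinogradov's inequality \cite{V54}: for odd $p$ and $A,B\subset\F_p^*$,
\begin{equation}\label{eq:Vin}
\bigg|\sum_{a\in A,\,b\in B}\bigg(\frac{ab+\lambda}{p}\bigg)\bigg|\le\sqrt{p|A||B|}.
\end{equation}
Using Stepanov's method \cite{S69}, Kim, Yip, and Yoo \cite[Theorem 1.1]{KYY} showed that if $|A|,|B|\ge2$ and $AB+\lambda\subset G\cup\{0\}$, then
\begin{equation}\label{eq:KYY}
|A||B|\le |G|+|B\cap(-\lambda A^{-1})|+|A|-1.
\end{equation}
This is the multiplicative counterpart of a theorem of Hanson and Petridis \cite{HP} on sumsets. For sets of equal size, both results stop at $|G|^{1/2}$. Very recently, Cochrane \cite{C26} passed this barrier for sumsets: if $A+B\subset G\cup\{0\}$, then $\min\{|A|,|B|\}<10|G|^{2/5}$. Our first result improves on both.

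\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $G$ be a proper subgroup of $\F_p^*$, let $\lambda\in\F_p^*$, and let $A,B\subset\F_p^*$ satisfy $|A|\le|B|$ and $AB+\lambda\subset G\cup\{0\}$. If $|A|\ge C\log^3(3|G|)$, then
\[
|A||B|^2\le C|G|\log^6(3|G|).
\]
In particular, we always have $|A|\ll |G|^{1/3}\log^2(3|G|)$. The same conclusions hold if instead $A+B\subset G\cup\{0\}$.
\end{theorem}

In this range, the bound \eqref{eq:KYY} improves to $|A||B|\ll|G|^{2/3}\log^4(3|G|)$. Some lower bound on $|A|$ is needed: if $G$ is the group of squares and $|A|\le\frac14\log_2p$, then Weil's bound provides an admissible $B$ with $|B|\gg p^{3/4}$. The theorem also fails over fields of square order, because of subfields; see \cite[Theorem 1.6]{KYY}.

We deduce Theorem~\ref{thm:main} from a statement that counts the products which miss $G$.

\begin{theorem}\label{thm:count}
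There are absolute constants $C,c>0$ with the following property. Let $G$ be a proper subgroup of $\F_p^*$, let $\lambda\in\F_p^*$, let $A,B\subset\F_p^*$ be nonempty, and put $L=\log\big(2+\frac{|G|}{|A||B|}\big)$. If
\[
CL^3\le|A|\le|B|\qquad\text{and}\qquad |A||B|^2\ge C|G|L^6,
\]
then $ab+\lambda\notin G\cup\{0\}$ for at least $c|A||B|/L^4$ pairs $(a,b)\in A\times B$. The same holds with $a+b$ in place of $ab+\lambda$.
\end{theorem}

This gives a saving well inside the range where \eqref{eq:Vin} is trivial.

\begin{corollary}\label{cor:char}
There are absolute constants $C,c>0$ such that for every odd prime $p$, every $\lambda\in\F_p^*$, and all $A,B\subset\F_p^*$ with $|A|,|B|\ge Cp^{1/3}(\log p)^2$,
\[
\bigg|\sum_{a\in A,\,b\in B}\bigg(\frac{ab+\lambda}{p}\bigg)\bigg|\le\bigg(1-\frac{c}{\log^4\big(2+p/(|A||B|)\big)}\bigg)|A||B|.
\]
\end{corollary}

Our proof follows the plan of Cochrane \cite{C26}. He multiplies two of the Taylor expansions underlying the Hanson--Petridis polynomial, obtains a differential relation on a two-dimensional grid, and then shows that no such relation exists. In Section~\ref{sec:products} we carry out his construction with $\ell$ factors in place of two, where $\ell$ may be as large as $\log|G|$. The ideas of that construction are his. The main new ingredient is Proposition~\ref{prop:rank}, a rank estimate which rules out the relation on a grid of any dimension. We prove it by induction on $\ell$. Each additional factor doubles the number of derivatives that remain almost independent, while the losses only add up.

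We now describe three applications.

\subsection{Diophantine tuples over integers}
Let $k\ge2$ and $n\ge1$. A set of positive integers has \emph{property $D_k(n)$} if $ab+n$ is a $k$-th power for all distinct elements $a,b$ of the set. Let $M_k(n)$ be the largest size of such a set.

The conjecture of Caporaso, Harris, and Mazur \cite{CHM} implies that $M_k(n)$ is bounded independently of $n$. The Paley graph conjecture implies $M_k(n)\le(\log n)^{o(1)}$ for fixed $k$; see \cite{GM20,DKM22}. Unconditionally, Dujella \cite{D02} began the study of upper bounds for $M_2(n)$, and Yip \cite{Y24} proved that $M_2(n)\le(2+o(1))\log n$. Better bounds are known for special $n$, such as prime powers \cite{D26}. For fixed $k\ge3$, Dixit, Kim, and Murty \cite{DKM22} proved that $M_k(n)\ll_k\log n$. Kim, Yip, and Yoo \cite[Theorems 1.2 and 1.3]{KYY} improved the constant, and they saved a factor $(\log n)^{o(1)}$ for a particular even $k$ growing with $n$. We save a power of $\log n$ for every $k$.

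\begin{theorem}\label{thm:tuples}
There is an absolute constant $C$ such that for each $k\ge2$ and all $n$ sufficiently large in terms of $k$,
\[
M_k(n)\le C(\log n)^{1/2}(\log\log n)^3.
\]
\end{theorem}

Since $M_k(n)\le M_2(n)$ for even $k$, the bound is uniform over all even $k$. For comparison, transferring Cochrane's exponent $2/5$ to product sets would lead to $(\log n)^{2/3}$. Theorem~\ref{thm:tuples} is a consequence of the following bipartite statement. Bounds of logarithmic order for such problems can be found in \cite{G01,Y23}.

\begin{theorem}\label{thm:bip}
There is an absolute constant $C$ such that the following holds for each $k\ge2$ and all $N$ sufficiently large in terms of $k$. Let $A,B\subset\{1,\dots,N\}$ and $1\le|n|\le N$. If $AB+n$ or $A+B$ consists of $k$-th powers, then
\[
\min\{|A|,|B|\}\le C(\log N)^{1/2}(\log\log N)^3.
\]
\end{theorem}

\subsection{Diophantine tuples over finite fields}
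Let $d\ge2$ divide $p-1$ and let $\lambda\in\F_p^*$. As in \cite{KYY}, let $MD_d(\lambda,\F_p)$ be the largest size of a set $A\subset\F_p^*$ such that $ab+\lambda$ is a $d$-th power (possibly $0$) for all distinct $a,b\in A$. By \cite[Theorem 1.5]{KYY}, this quantity is at most $\sqrt{2(p-1)/d}+4$.

\begin{corollary}\label{cor:MD}
We have $MD_d(\lambda,\F_p)\ll(p/d)^{1/3}\log^2(3p/d)$.
\end{corollary}

\subsection{Multiplicative decompositions of shifted multiplicative subgroups}
Let $G$ be the group of squares in $\F_p^*$. S\'ark\"ozy \cite{S14} conjectured that for large $p$ and every $\lambda\ne0$, the set $(G-\lambda)\setminus\{0\}$ is not a product $AB$ with $|A|,|B|\ge2$. The conjecture was extended to other subgroups in \cite[Conjecture 1.9]{KYY}. Its additive analogue over prime fields has been settled by Kalmynin \cite{K25} and by Rudnev and Tyrrell \cite{RT26}. In the multiplicative problem, Kim, Yip, and Yoo \cite{KYY26} settled the case $\lambda\in G$, and Yoo \cite{Yoo26} treated the case where $\lambda\notin G$ and equality holds in \eqref{eq:KYY}. Any power saving in \eqref{eq:KYY} for sets of nearly equal size handles all shifts at once, so we obtain the following.

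\begin{theorem}\label{thm:dec}
There is an absolute constant $M_0$ such that if $G$ is a proper subgroup of $\F_p^*$ with $|G|>M_0$ and $\lambda\in\F_p^*$, then there are no $A,B\subset\F_p^*$ with $|A|,|B|\ge2$ and $AB=(G-\lambda)\setminus\{0\}$.
\end{theorem}

We do not reach the conjectured bounds $\min\{|A|,|B|\}\le p^{o(1)}$ and $M_k(n)\ll_k1$, and Corollary~\ref{cor:char} is far weaker than the Paley graph conjecture. Remark~\ref{rem:limit} explains where our argument stops.

\medskip
\textbf{Notations.} The constants implied by $\ll$ and $O$ are absolute unless a subscript says otherwise. We write $K=\F_p(x)$ and $(u)_j=u(u-1)\cdots(u-j+1)$. In Sections~\ref{sec:rank} and~\ref{sec:products}, $t$ is a positive integer with $2t<p$, and $n$ and $m$ denote the sizes of $A$ and $B$.

\textbf{Structure of the paper.} Section~\ref{sec:background} collects background. Section~\ref{sec:rank} proves the rank estimate. Section~\ref{sec:products} proves Theorems~\ref{thm:main} and~\ref{thm:count} and the two corollaries. Section~\ref{sec:integers} proves Theorems~\ref{thm:tuples} and~\ref{thm:bip}, and Section~\ref{sec:dec} proves Theorem~\ref{thm:dec}.

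\section{Background}\label{sec:background}

\subsection{Derivatives and Wronskians}
All our derivatives have order less than $p$, so ordinary derivatives suffice. If $f\in K$ is regular at $b\in\F_p$ and $1\le J\le p$, then
\begin{equation}\label{eq:Taylor}
\sum_{j<J}\frac{(b-x)^j}{j!}f^{(j)}(x)\equiv f(b)\pmod{(x-b)^J},
\end{equation}
as one checks on the powers of $x-b$.

The next lemma is a form of the Wronskian bound of Guruswami and Kopparty \cite{GK16}. It is used in the same way in \cite[Section 4.3]{C26}.

\begin{lemma}\label{lem:Wr}
Let $c\in\F_p[x,u]$ be nonzero, with $\deg_uc<E$ and $\deg_xc\le h<p$. Let $A\subset\F_p$. For $a\in A$, let $\mu_a\in\{0,1,\dots,\infty\}$ be the order of vanishing of $c(x,a)$ at $x=-a$. Then for every $N\ge1$,
\[
\sum_{a\in A}\min\{\mu_a,N\}\le E(h+|A|+N).
\]
\end{lemma}

\begin{proof}
The coefficients of the powers of $u$ in $c$ span a subspace of $\F_p[x]$ of dimension $s\le E$. Choose a basis with degrees $d_1<\dots<d_s\le h$. Its Wronskian has degree at most $Eh$. The Wronskian is nonzero, since its top coefficient is a nonzero multiple of $\prod_{i<j}(d_j-d_i)$.

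Fewer than $E$ elements $a$ satisfy $c(x,a)=0$, and they contribute at most $EN$ to the sum. For any other $a$, the polynomial $c(x,a)$ belongs to a basis of the subspace, so the Wronskian vanishes to order at least $\mu_a-E$ at $-a$. These $a$ therefore contribute at most $Eh+E|A|$.
\end{proof}

\subsection{Gallagher's larger sieve}
For a set $A$ of integers, let $A_p$ denote its image in $\F_p$.

\begin{lemma}[\cite{G71}]\label{lem:sieve}
Let $A\subset\{1,\dots,N\}$ be nonempty and let $\cP$ be a finite set of primes. If the denominator below is positive, then
\[
|A|\le\frac{\sum_{p\in\cP}\log p-\log N}{\sum_{p\in\cP}(\log p)/|A_p|-\log N}.
\]
\end{lemma}

\subsection{Large elements of Diophantine tuples}
For $k=2$ the following is due to Dujella \cite{D02}, with the bound $21$. For $k\ge3$ it follows from \cite[Proposition 2.9]{KYY}; see also \cite{DKM22}.

\begin{lemma}\label{lem:large}
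Let $k\ge2$ and let $n$ be sufficiently large in terms of $k$. A set with property $D_k(n)$ has $O_k(1)$ elements greater than $n^3$.
\end{lemma}

\section{A rank estimate for derivatives on a grid}\label{sec:rank}

Fix a set $A\subset\F_p$ of size $n$ and an integer $E$ with $1\le E\le n/2$. No multiplicative hypothesis is made on $A$ in this section. For $\ba=(a_1,\dots,a_\ell)\in A^\ell$, put
\[
Z_\ba=\prod_{i=1}^\ell(x+a_i),\qquad y_\ba=Z_\ba^{-t}.
\]
By induction on $j$,
\begin{equation}\label{eq:deg}
Z_\ba^{t+j}y_\ba^{(j)}\ \text{ is a polynomial of degree at most }\ell j.
\end{equation}

Let $M=E^{\ell-1}$, and let $\omega_1,\dots,\omega_M$ be the monomials in $a_2,\dots,a_\ell$ of degree less than $E$ in each variable. Note that $a_1$ does not occur. Define
\[
v_\ba=\big(\omega_1(\ba)y_\ba,\dots,\omega_M(\ba)y_\ba\big)\in K^M.
\]
Let $W_\ell(N)$ be the $NM\times n^\ell$ matrix whose column indexed by $\ba$ lists the entries of $v_\ba,v_\ba',\dots,v_\ba^{(N-1)}$. By \eqref{eq:deg}, multiplying this column by $Z_\ba^{t+N}$ turns its entries into polynomials of degree at most $\ell N$. Define $\delta_\ell(N)$ by
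\[
\operatorname{rank}_KW_\ell(N)=(1-\delta_\ell(N))NM.
\]

\begin{proposition}\label{prop:rank}
If $n\le N\le2^{\ell-1}n$ and $nN\le Et$, then
\[
\delta_\ell(N)\le\frac{6\ell^2E}{n}+\sqrt{\frac{\ell^3}{n}}.
\]
\end{proposition}

A rank defect in $\ell+1$ variables produces differential operators which annihilate $(x+a)^{-t}v_\ba$. Lemma~\ref{lem:local} turns these into a rank defect in $\ell$ variables at the point $x=-a$. Lemma~\ref{lem:special} compares that defect with the defect over $K$.

\subsection{Differential operators at a singular point}
Let $\partial=d/dz$, and let $\pi_i$ extract the $i$-th coordinate of a vector of length $M$. By an \emph{operator} we mean a finite sum
\[
\cL=\sum_{j\ge0}\sum_{i=1}^Mc_{ji}(z)\,\partial^j\pi_i,\qquad c_{ji}\in\F_p[z].
\]
It has \emph{type} $(j,i)$ if $(j,i)$ is the lexicographically largest pair with $c_{ji}\ne0$. We then call $j$ its \emph{order} and $c_{ji}$ its \emph{leading coefficient}.

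The following lemma is a version for systems of the classical argument with the indicial equation. A scalar argument of this kind appears in \cite[Sections 4.1 and 4.2]{C26}.

\begin{lemma}\label{lem:local}
Let $N,N'\ge1$ with $N+N'\le t$. Let $V$ be an $\F_p$-subspace of $\F_p[[z]]^M$, and let $\rho$ be the dimension of its image modulo $z^N$. Let $I\subset\{1,\dots,M\}$. Suppose that for each $i\in I$ there is an operator $\cL_i$ of type $(j_i,i)$, with $j_i<N'$, which annihilates $z^{-t}V$ and whose leading coefficient vanishes to order $\mu_i<N$ at $z=0$. Then
\[
NM-\rho\ge\sum_{i\in I}(N-2\mu_i).
\]
\end{lemma}

\begin{proof}
Put $T=N+N'$, and give the term $z^g\partial^{T-h}\pi_i$ the \emph{weight} $g+h$. Let $\cR$ be the space of operators of order at most $T$ that annihilate $z^{-t}V$. Let $\overline\cR$ be the space obtained from $\cR$ by deleting all terms of weight at least $N$. We estimate $\dim\overline\cR$ in two ways.

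Let $i\in I$, and let $g,h\ge0$ satisfy $g+h+\mu_i<N$. The operator $z^g\partial^{T-h-j_i}\circ\cL_i$ lies in $\cR$ and has type $(T-h,i)$. The lowest power of $z$ in its leading coefficient is $z^{g+\mu_i}$, and the corresponding term has weight less than $N$. The triples $(T-h,i,g+\mu_i)$ are distinct, so the images of these operators in $\overline\cR$ are linearly independent. Hence
\begin{equation}\label{eq:lower}
\dim\overline\cR\ge\sum_{i\in I}\binom{N-\mu_i+1}{2}\ge\frac{N+1}{2}\sum_{i\in I}(N-2\mu_i).
\end{equation}

For $0\le\nu<N$, let $U_\nu$ be the space of $u\in\F_p^M$ such that $V$ contains an element $z^\nu u+O(z^{\nu+1})$. Then $\rho=\sum_{\nu<N}\dim U_\nu$, and so
\[
\sum_{\nu<N}\dim U_\nu^\perp=NM-\rho.
\]
For $0\le w<N$, let $\cR_w$ consist of the parts of weight $w$ of those elements of $\cR$ that have no term of smaller weight. Then $\dim\overline\cR=\sum_{w<N}\dim\cR_w$.

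Write an element of $\cR_w$ as $P=\sum_{h=0}^wz^{w-h}\partial^{T-h}\xi_h$, where the $\xi_h$ are linear forms on $\F_p^M$. Apply an element of $\cR$ with lowest part $P$ to $z^{-t}(z^\nu u+O(z^{\nu+1}))\in z^{-t}V$. The coefficient of $z^{\nu-t-T+w}$ gives
\[
\sum_{h=0}^w(\nu-t)_{T-h}\,\xi_h(u)=0\qquad(u\in U_\nu).
\]
We have $(\nu-t)_{T-h}=(\nu-t)_{T-w}(\nu-t-T+w)_{w-h}$. The first factor is a product of integers in $[-2t,-1]$, so it is nonzero in $\F_p$. Therefore
\[
\Lambda_P(\nu):=\sum_{h=0}^w(\nu-t-T+w)_{w-h}\,\xi_h\in U_\nu^\perp\qquad(0\le\nu<N).
\]
Now $\Lambda_P$ is a polynomial in $\nu$ of degree at most $w$, and it determines $P$. Thus $P$ is determined by the values of $\Lambda_P$ at any $w+1$ of the points $0,\dots,N-1$. Choosing the $w+1$ points where $\dim U_\nu^\perp$ is smallest, we get $\dim\cR_w\le(w+1)(NM-\rho)/N$. Summing over $w<N$ gives $\dim\overline\cR\le\frac{N+1}{2}(NM-\rho)$. Comparison with \eqref{eq:lower} proves the lemma.
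\end{proof}

\subsection{The rank at the points of \texorpdfstring{$-A$}{-A}}
For $a\in A$, let $V_a$ be the $\F_p$-span of the vectors $v_\ba$ with $\ba\in(A\setminus\{a\})^\ell$. These vectors are regular at $-a$, and we expand them in powers of $z=x+a$. Let $\rho_a$ be the dimension of the image of $V_a$ modulo $z^N$.

\begin{lemma}\label{lem:special}
We have
\[
\frac1n\sum_{a\in A}(NM-\rho_a)\le\bigg(\delta_\ell(N)+\frac\ell n+\sqrt{\frac{2\ell}{n}}\bigg)NM.
\]
\end{lemma}

\begin{proof}
Let $r$ be the rank of $W_\ell(N)$. Take a nonzero $r\times r$ minor, with column set $\mathcal S\subset A^\ell$, and multiply it by $\prod_{\ba\in\mathcal S}Z_\ba^{t+N}$. This gives a nonzero polynomial $\Delta$ of degree at most $\ell Nr$.

For $a\in A$, let $s_a$ be the number of tuples in $\mathcal S$ having $a$ as a coordinate. Then $\sum_as_a\le\ell r$. Put $u_a=\max\{0,r-s_a-\rho_a\}$.

The vectors $v_\ba$ attached to the other $r-s_a$ tuples are linearly independent over $\F_p$ and lie in $V_a$. In their span, the vectors vanishing to order at least $N$ at $-a$ form a subspace of dimension at least $u_a$. Each step of the filtration by order of vanishing has codimension at most $M$ in the previous one. Hence the span contains independent vectors $w_1,\dots,w_{u_a}$ such that $w_i$ vanishes to order at least $N-1+\lceil i/M\rceil$.

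After column operations over $\F_p$, we may take the $w_i$ and their first $N-1$ derivatives as columns of the minor. The column of $w_i$ vanishes to order at least $i/M$ at $-a$. The $s_a$ singular columns become regular after multiplication by their factors $Z_\ba^{t+N}$. It follows that $\Delta$ vanishes to order at least $u_a^2/(2M)$ at $-a$. Thus
\[
\sum_{a\in A}u_a^2\le2M\ell Nr\le2\ell(NM)^2,
\]
and the Cauchy--Schwarz inequality gives $\frac1n\sum_au_a\le NM\sqrt{2\ell/n}$. It remains to average the inequality $NM-\rho_a\le(NM-r)+s_a+u_a$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rank}}
The hypotheses imply $N\le t/2$. We show by induction on $\ell$ that
\begin{equation}\label{eq:ind}
\delta_\ell(N)\le\sum_{i=1}^{\ell-1}\bigg(\frac{(9i+12)E}{n}+\sqrt{\frac{2i}{n}}\bigg).
\end{equation}
This suffices, since $\sum_{i<\ell}(9i+12)\le6\ell^2$ and $\sum_{i<\ell}\sqrt{2i}\le\ell^{3/2}$.

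If $\ell=1$, then $N=n$ and the entries of $W_1(n)$ are $(-t)_j(x+a)^{-t-j}$. Up to nonzero row and column factors, this is a Vandermonde matrix. Hence $\delta_1(n)=0$.

Now let $N'$ satisfy the hypotheses for $\ell+1$, and put $N=\max\{n,\lceil N'/2\rceil\}$. Then $N$ satisfies the hypotheses for $\ell$, and we have $N\le N'\le2N$ and $N+N'\le t$. Write $M=E^{\ell-1}$ and $\delta'=\delta_{\ell+1}(N')$. Put
\[
H=\bigg\lfloor\frac{nN}{2E}\bigg\rfloor,\qquad\text{so that}\qquad\frac{nN}{4E}\le H<p.
\]

\emph{Step 1: many relations of small degree.} Let $\cK$ be the $\F_p$-space of expressions
\[
\cL=\sum_{j<N'}\sum_{i=1}^Mc_{ji}(x,u)\,\partial^j\pi_i,\qquad\deg_xc_{ji}<H,\quad\deg_uc_{ji}<E,
\]
with $\partial=d/dx$, such that $\cL|_{u=a}$ annihilates $(x+a)^{-t}v_\ba$ for all $\ba\in A^\ell$ and $a\in A$. These are exactly the vectors in the left kernel of $W_{\ell+1}(N')$ whose entries are polynomials of degree less than $H$.

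That matrix has $N'ME$ rows, and its column space is spanned by $(1-\delta')N'ME$ of its columns. After clearing denominators, each of these columns imposes at most $H+(\ell+1)N'$ linear conditions over $\F_p$. Hence
\begin{equation}\label{eq:Klower}
\dim\cK\ge N'ME\big(\delta'H-2(\ell+1)N\big).
\end{equation}

\emph{Step 2: leading coefficients.} Define types and leading coefficients in $\cK$ as before. Let $I$ be the set of $i$ such that $\cK$ contains an element of type $(j,i)$ for some $j$. For $i\in I$, choose such an element $\cL_i$ whose leading coefficient $c_i(x,u)$ has the least possible degree $h_i$ in $x$.

Filter $\cK$ by type. The quotient belonging to $(j,i)$ is zero if $i\notin I$. If $i\in I$, it is a space of polynomials in $x,u$ whose nonzero members have $x$-degree in $[h_i,H)$, so its dimension is at most $E(H-h_i)$. Thus $\dim\cK\le N'E\sum_{i\in I}(H-h_i)$. By \eqref{eq:Klower},
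\begin{equation}\label{eq:heights}
\frac1M\sum_{i\in I}\Big(1-\frac{h_i}{H}\Big)\ge\delta'-\frac{8(\ell+1)E}{n}.
\end{equation}

\emph{Step 3: passing to the points $-a$.} Let $\mu_{i,a}$ be the order of vanishing of $c_i(x,a)$ at $x=-a$. If $\mu_{i,a}<N$, then $\cL_i|_{u=a}$ has the same type as $\cL_i$ and annihilates $(x+a)^{-t}V_a$. Applying Lemma~\ref{lem:local} to these $i$, we obtain
\[
NM-\rho_a\ge\sum_{i\in I}\big(N-2\min\{\mu_{i,a},N\}\big),
\]
because the remaining $i$ contribute negative terms. By Lemma~\ref{lem:Wr}, the choice of $H$, and the inequality $N\ge n$,
\[
\frac2n\sum_{a\in A}\min\{\mu_{i,a},N\}\le\frac{2E(h_i+n+N)}{n}\le N\Big(\frac{h_i}{H}+\frac{4E}{n}\Big).
\]
Combining the last two displays with \eqref{eq:heights} gives
\[
\frac1n\sum_{a\in A}(NM-\rho_a)\ge\Big(\delta'-\frac{(8\ell+12)E}{n}\Big)NM.
\]
Lemma~\ref{lem:special} now yields $\delta'\le\delta_\ell(N)+(9\ell+12)E/n+\sqrt{2\ell/n}$. This proves \eqref{eq:ind} for $\ell+1$. \qed

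\section{Products in shifted multiplicative subgroups}\label{sec:products}

We treat sums and products together. Let $A,B\subset\F_p$ be nonempty sets of sizes $n$ and $m$, and let $\kappa\colon A\to\F_p^*$ be any function. Define the set of \emph{exceptional pairs}
\[
\cE=\{(a,b)\in A\times B:\ a+b\ne0\text{ and }(a+b)^{-t}\ne\kappa(a)\}.
\]

\begin{proposition}\label{prop:explicit}
Let $\ell,e,J$ be positive integers such that
\begin{align}
&240\ell^3e\le n\le J,\qquad 10J\le2^{\ell-1}n,\qquad nJ\le\ell et,\label{eq:c1}\\
&Jm\ge6\ell t,\qquad em\ge20\ell^2J.\label{eq:c2}
\end{align}
Then $|\cE|>em/(4\ell)$.
\end{proposition}

Note that \eqref{eq:c1} implies $e\le J\le t/240$. The next two subsections prove the proposition. They extend the arguments of \cite[Sections 3.2--3.4]{C26} from two variables to $\ell$ variables.

\subsection{The auxiliary relation}
We work in the ring $K[z_1^{\pm1},\dots,z_\ell^{\pm1}]$, with the derivation
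\[
\partial=\frac{\partial}{\partial x}+\sum_{i=1}^\ell\frac{\partial}{\partial z_i}.
\]
For $F$ in this ring and $\ba\in A^\ell$, let $F_\ba\in K$ be the result of substituting $z_i=x+a_i$. Then $(\partial F)_\ba=(F_\ba)'$. Put $Z=z_1\cdots z_\ell$ and $Y=Z^{-t}$, so that $Y_\ba=y_\ba$. We also write $\kappa(\ba)=\kappa(a_1)\cdots\kappa(a_\ell)$.

For $\be=(e_1,\dots,e_\ell)$, let $\cP(\be)$ be the space of polynomials in $\F_p[z_1,\dots,z_\ell]$ of degree less than $e_i$ in $z_i$ for each $i$. Put
\[
\cN(\be,J)=\sum_{j<J}\cP(\be)\,\partial^jY.
\]

\begin{lemma}\label{lem:dim}
We have $\dim\cN(\be,J)\le e_1\cdots e_\ell\big(1+J\sum_{i=1}^\ell1/e_i\big)$.
\end{lemma}

\begin{proof}
Let $j\ge1$. Applying $\partial^{j-1}$ to the identity $Z\,\partial Y=-t(\partial Z)Y$ shows that $Z\,\partial^jY\in\cN((2,\dots,2),j)$. Hence, if $\omega\in\cP(\be)$ is a monomial divisible by $Z$, then $\omega\,\partial^jY\in\cN(\be,j)$. So $\dim\cN(\be,j+1)-\dim\cN(\be,j)$ is at most the number of monomials in $\cP(\be)$ not divisible by $Z$. That number is at most $e_1\cdots e_\ell\sum_i1/e_i$.
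\end{proof}

From now on, $\cP=\cP(e,\dots,e)$ and $\cN=\cN((e,\dots,e),J)$. Tensor products are taken over $\F_p$.

\begin{lemma}\label{lem:relation}
Assume \eqref{eq:c1}, \eqref{eq:c2}, and $|\cE|\le em/(4\ell)$. Then there are $Q\in K\otimes\cP$ and a nonzero $R\in K\otimes\cN$ such that
\begin{equation}\label{eq:relation}
R_\ba=\kappa(\ba)Q_\ba\qquad\text{for all }\ba\in A^\ell.
\end{equation}
\end{lemma}

\begin{proof}
Let $D=\prod_{b\in B}(x-b)^J$. Choose $\phi\in\F_p[x]$ with $\phi\equiv b-x\pmod{(x-b)^J}$ for all $b\in B$, and put
\[
\Theta=\sum_{j<J}\frac{\phi^j}{j!}\,\partial^jY.
\]
Let $Q\in\F_p[x]\otimes\cP$ have coefficients of degree less than $Jm-3\ell t$. Then $Q\Theta\in\F_p[x]\otimes\cN$. Expand $Q\Theta$ in a fixed basis of $\cN$ and reduce each coefficient modulo $D$. Call the result $R$; it depends linearly on $Q$. We impose two sets of linear conditions on $Q$.
\begin{enumerate}
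\item[(i)] Every coefficient of $R$ has degree less than $Jm-2\ell J$.
\item[(ii)] For every $(a,b)\in\cE$ and every $i$, substituting $z_i=x+a$ in $Q$ gives a polynomial in the other variables $z_j$ whose coefficients are divisible by $(x-b)^J$.
\end{enumerate}
By Lemma~\ref{lem:dim} and \eqref{eq:c2}, the number of conditions in (i) is at most
\[
2\ell J\dim\cN\le4\ell^2J^2e^{\ell-1}\le Jme^\ell/5.
\]
The number of conditions in (ii) is at most $\ell|\cE|Je^{\ell-1}\le Jme^\ell/4$. There are $(Jm-3\ell t)e^\ell\ge Jme^\ell/2$ unknowns, so we may choose $Q\ne0$.

Fix $\ba\in A^\ell$, and consider
\[
\Psi=Z_\ba^{t+J}\big(R_\ba-\kappa(\ba)Q_\ba\big).
\]
For $F\in\cN$, \eqref{eq:deg} shows that $Z_\ba^{t+J}F_\ba$ is a polynomial of degree at most $\ell(J+e)\le2\ell J$. For $F\in\cP$, the same expression has degree at most $\ell(t+J+e)\le3\ell t$. Thus $\Psi$ is a polynomial of degree less than $Jm=\deg D$, and
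\[
\Psi\equiv Q_\ba\cdot Z_\ba^{t+J}\big(\Theta_\ba-\kappa(\ba)\big)\pmod D.
\]
We claim that $(x-b)^J$ divides the right side for every $b\in B$. There are three cases.
\begin{itemize}
\item If $(a_i,b)\in\cE$ for some $i$, then $(x-b)^J$ divides $Q_\ba$ by (ii).
\item If $a_i+b=0$ for some $i$, then $x-b$ divides both $\phi$ and $Z_\ba$. By \eqref{eq:deg}, the term $\phi^jZ_\ba^{t+J}y_\ba^{(j)}$ is divisible by $\phi^jZ_\ba^{J-j}$, and hence by $(x-b)^J$. So is $Z_\ba^{t+J}$.
\item Otherwise $y_\ba$ is regular at $b$ and $y_\ba(b)=\kappa(\ba)$, so \eqref{eq:Taylor} applies.
\end{itemize}
Therefore $D$ divides $\Psi$. This forces $\Psi=0$, which is \eqref{eq:relation}.

Finally, $Q$ is a nonzero polynomial over $K$ of degree less than $e\le n$ in each $z_i$. It cannot vanish on the whole grid $(x+A)^\ell$, so \eqref{eq:relation} shows that $R\ne0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:explicit}}
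Suppose that $|\cE|\le em/(4\ell)$, and take $Q$ and $R$ from Lemma~\ref{lem:relation}. Put
\[
E=10\ell e,\qquad N=10J,\qquad M=E^{\ell-1},\qquad\be=(e,E,\dots,E).
\]
By \eqref{eq:c1}, we have $E\le n/2$, $n\le N\le2^{\ell-1}n$, and $nN\le Et$. Proposition~\ref{prop:rank} gives
\begin{equation}\label{eq:small}
\delta_\ell(N)\le\frac14+\frac1{\sqrt{240}}<\frac12.
\end{equation}

Let $\cN'=K\otimes\cN(\be,N)$, and consider the $K$-linear evaluation map $F\mapsto(F_\ba)_{\ba\in A^\ell}$ on $\cN'$. Since $(z_i-x)_\ba=a_i$, its image contains every row of $W_\ell(N)$. By Lemma~\ref{lem:dim},
\[
\dim_K\cN'\le M(e+1.1N).
\]

Let $\mathcal S\subset\cN'$ be the $K$-span of the elements $\omega\,\partial^jR$. Here $0\le j\le N-J$, and $\omega$ runs over the monomials in $z_2,\dots,z_\ell$ of degree at most $E-e$ in each variable.

These elements are linearly independent. Indeed, all exponents of $z_1$ occurring in $\cN$ lie between $-t-J+1$ and $e-1-t<0$. So the lowest power of $z_1$ in $R$ is $z_1^{-d}$ for some $1\le d<t+J$. The lowest power in $\partial^jR$ is then $z_1^{-d-j}$, with the same coefficient multiplied by $(-d)_j$. This factor is nonzero because $d+j<t+N<p$. In a linear dependence, the terms with the largest $j$ could therefore not cancel. Hence
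\[
\dim_K\mathcal S\ge(N-J)(E-e)^{\ell-1}\ge0.81NM.
\]

Differentiating \eqref{eq:relation} gives $(\omega\,\partial^jR)_\ba=\kappa(\ba)(\omega\,\partial^jQ)_\ba$, and $\omega\,\partial^jQ\in K\otimes\cP(\be)$. So the image of $\mathcal S$ under evaluation has dimension at most $\dim\cP(\be)=eM$. Since $e\le N/10$, we conclude that
\[
\operatorname{rank}_KW_\ell(N)\le M(e+1.1N)-0.81NM+eM\le0.49NM.
\]
This contradicts \eqref{eq:small}. \qed

\subsection{Choice of parameters}

\begin{theorem}\label{thm:general}
There are absolute constants $C,c>0$ such that the following holds. Put $L=\log\big(2+\frac{t}{|A||B|}\big)$. If $CL^3\le|A|\le|B|$ and $|A||B|^2\ge CtL^6$, then $|\cE|\ge c|A||B|/L^4$.
\end{theorem}

\begin{proof}
Let $t_0$ be a large absolute constant, and take $C$ large in terms of $t_0$. Note that $L\ge\log2$. Each $a\in A$ lies in at most $t+1$ pairs that are not exceptional. If $t<t_0$, then $|B|\ge2(t+1)$, and so $|\cE|\ge|A||B|/2$. We may thus assume that $t\ge t_0$.

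If $|A|>\sqrt t$, replace $A$ by a subset of size $\lfloor\sqrt t\rfloor$. By averaging, we can choose it so that the proportion of exceptional pairs does not increase. Let $n\le\sqrt t$ and $m\ge n$ be the resulting sizes, and let $\ell$ be the least positive integer with
\[
2^{\ell-1}\ge10+\frac{60\ell t}{nm}.
\]
Then $\ell\ll L\ll\log t$; if $A$ was replaced, then $nm\ge t/2$ and $\ell\ll1$. We have
\[
n\ge240\ell^3\qquad\text{and}\qquad nm^2\ge115200\,t\ell^6.
\]
These inequalities follow from the hypotheses if $A$ was not replaced, and from $t\ge t_0$ if it was. In particular, $m\ge t^{1/3}\ge19200\ell^5$. Put
\[
e=\bigg\lfloor\frac{n}{240\ell^3}\bigg\rfloor\ge\frac{n}{480\ell^3},\qquad J=n+\bigg\lfloor\frac{6\ell t}{m}\bigg\rfloor.
\]
The first two conditions in \eqref{eq:c1} hold by the definitions of $e$, $J$, and $\ell$. The third holds because
\[
J\le\sqrt t+6\ell t^{2/3}\le\frac{t}{480\ell^2}.
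\]
For \eqref{eq:c2}, we have $Jm\ge6\ell t$ and
\[
20\ell^2J\le20\ell^2n+\frac{120\ell^3t}{m}\le\frac{nm}{960\ell^3}+\frac{nm}{960\ell^3}\le em.
\]
By Proposition~\ref{prop:explicit}, the proportion of exceptional pairs exceeds $e/(4\ell n)\ge1/(1920\ell^4)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:count} and~\ref{thm:main}]
Let $t=|G|$. Since $G$ is proper, we have $2t<p$. Also $G=\{g\in\F_p:g^t=1\}$. For sums, apply Theorem~\ref{thm:general} with $\kappa=1$. For products, write $ab+\lambda=a(\lambda/a+b)$, and apply it to the sets $\lambda A^{-1}$ and $B$ with $\kappa(\lambda/a)=a^t$. The exceptional pairs then correspond exactly to the pairs with $ab+\lambda\notin G\cup\{0\}$. This proves Theorem~\ref{thm:count}.

Theorem~\ref{thm:main} follows because $L\le\log(3|G|)$. For its unconditional bound on $|A|$, use $|A|^3\le|A||B|^2$ and $\log(3|G|)\ll|G|^{1/3}$.
\end{proof}

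\begin{remark}\label{rem:limit}
Up to powers of $\ell$, the conditions \eqref{eq:c2} say that $t/m\le J\le em$, which requires $em^2\ge t$. The degree $e$ must also be at most $n$, since otherwise $Q$ could vanish on the whole grid. Thus no improvement of Proposition~\ref{prop:rank} would take this construction below the range $nm^2\ge t$.
\end{remark}

\subsection{Applications over finite fields}

\begin{proof}[Proof of Corollary~\ref{cor:char}]
By symmetry, assume that $|A|\le|B|$. Choose $\xi\in\F_p^*$ such that the sum multiplied by $\big(\frac\xi p\big)$ is nonnegative. Apply Theorem~\ref{thm:count} to $\xi A$, $B$, and $\xi\lambda$, with $G$ the group of squares. Its hypotheses hold because $L\ll\log p$. It shows that at least $c|A||B|/L^4$ terms of the sum equal $-\big(\frac\xi p\big)$, and the corollary follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:MD}]
Split the tuple into two parts whose sizes differ by at most one. Apply Theorem~\ref{thm:main} to these parts, with $G$ the group of nonzero $d$-th powers.
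\end{proof}

\section{Improved upper bounds for Diophantine tuples over integers}\label{sec:integers}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
We may assume that $A$ and $B$ are nonempty. Let $d$ be a prime divisor of $k$, and put
\[
X=C_2(\log N)^{3/2}(\log\log N)^3,
\]
where $C_2$ is an absolute constant to be chosen. Let $\cP$ be the set of primes $p\le dX$ with $p\equiv1\pmod d$ and $p\nmid n$. The primes dividing $n$ have total logarithm at most $\log N=o(X)$. By the prime number theorem for arithmetic progressions,
\[
\sum_{p\in\cP}\log p\ge X/2
\]
when $N$ is large in terms of $k$.

For $p\in\cP$, the nonzero $d$-th powers form a proper subgroup $G$ of $\F_p^*$ with $|G|\le X$, and every $k$-th power reduces into $G\cup\{0\}$. Theorem~\ref{thm:main}, applied to $A_p\setminus\{0\}$ and $B_p\setminus\{0\}$, gives
\[
\min\{|A_p|,|B_p|\}\le w:=C_1X^{1/3}(\log X)^2
\]
with an absolute constant $C_1$. After exchanging $A$ and $B$ if necessary, we find $\cP'\subset\cP$ such that $|A_p|\le w$ for all $p\in\cP'$ and
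\[
S:=\sum_{p\in\cP'}\log p\ge X/4.
\]

Take $C_2=(32C_1)^{3/2}$. For large $N$ we have $\log X\le2\log\log N$, so $X\ge8w\log N$. Hence $S/w\ge2\log N$, and Lemma~\ref{lem:sieve} gives
\[
|A|\le\frac{S}{S/w-\log N}\le2w\ll(\log N)^{1/2}(\log\log N)^3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tuples}]
Take a set with property $D_k(n)$. By Lemma~\ref{lem:large}, it has $O_k(1)$ elements greater than $N=n^3$. Split the other elements into two parts $A$ and $B$ whose sizes differ by at most one. Then $AB+n$ consists of $k$-th powers, so Theorem~\ref{thm:bip} applies. The term $O_k(1)$ is absorbed once $n$ is large in terms of $k$.
\end{proof}

\section{Multiplicative decompositions of shifted multiplicative subgroups}\label{sec:dec}

We use a result of Shkredov \cite[Lemma 17]{S20}, in the form recorded in \cite[Lemma 3.6]{KYY}.

\begin{lemma}\label{lem:Sh}
Let $G$ be a proper subgroup of $\F_p^*$ and let $\lambda\in\F_p^*$. If $AB=(G-\lambda)\setminus\{0\}$ with $A,B\subset\F_p^*$ and $|A|,|B|\ge2$, then $\min\{|A|,|B|\}=|G|^{1/2+o(1)}$ as $|G|\to\infty$.
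\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
A decomposition satisfies $AB+\lambda\subset G$. Theorem~\ref{thm:main} therefore gives $\min\{|A|,|B|\}\le|G|^{1/3+o(1)}$. This contradicts Lemma~\ref{lem:Sh} once $|G|$ exceeds an absolute constant.
\end{proof}

\end{document}
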